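\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\def\RR{\mathbb{R}} \def\ZZ{\mathbb{Z}} \def\CC{\mathbb{C}}
\def\gf{\varphi} \def\eps{\varepsilon}
\def\vol{\operatorname{vol}} \def\length{\operatorname{length}}

\begin{document}

\title{Slow volume growth and the growth of the differential of symplectomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the polynomial volume growth of submanifolds under a smooth
symplectomorphism with the growth of its differential, and prove the following.
\begin{itemize}
\item If the differential grows exponentially, the slow volume growth is infinite.
\item Finite slow volume growth imposes no further upper bound on the differential.
On the $4$-torus there is a symplectomorphism with zero slow volume growth whose
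differential grows faster than every polynomial. This solves a problem of
Frauenfelder and Schlenk.
\item Every symplectic manifold of dimension at least $4$ carries a compactly supported
Hamiltonian flow with at most linear volume growth and superpolynomial growth
of the differential.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction and main results}

\noindent
By the theorems of Yomdin \cite{Y} and Newhouse \cite{N}, topological entropy is the
exponential growth rate of the volumes of submanifolds. For maps of zero entropy,
Frauenfelder and Schlenk \cite{FS} studied the polynomial rate instead.
Let $\gf$ be a compactly supported diffeomorphism of a Riemannian manifold $M$, and
let $\Sigma_i$ be the set of embeddings $[0,1]^i \to M$. All maps and embeddings in
this paper are $C^\infty$. The {\it slow volume growth} of $\gf$ is
$s(\gf)=\max_i s_i(\gf)$, where
\[
s_i(\gf) \,=\, \sup_{\sigma\in\Sigma_i}\, \liminf_{n\to\infty}
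\frac{\log \vol (\gf^n\sigma)}{\log n}.
\]
The {\it growth sequence} and the {\it slow differential growth} of $\gf$ are
\[
\Gamma_n(\gf) \,=\, \max_{x\in M}\|D\gf^n(x)\| , \qquad
\gamma(\gf) \,=\, \liminf_{n\to\infty}\frac{\log\Gamma_n(\gf)}{\log n}.
\]
The numbers $s_i$ and $\gamma$ do not depend on the metric.

Since $s_i \le i\,\gamma$, a lower bound for volume growth gives a lower bound for the
differential. For general diffeomorphisms there is no converse: a radial map with a
repelling fixed point can have $s=0$ while $\Gamma_n$ grows exponentially.
After giving this example, Frauenfelder and Schlenk close their paper by asking for
{\it symplectic} maps with $s=0$ and $\gamma=\infty$, see \cite[Section~7]{FS}.
We determine how fast the differential of a symplectomorphism can grow if its slow
volume growth is finite, and we construct the maps asked for.

The first result shows that the mechanism of the radial example is not available.

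\medskip\noindent
{\bf Theorem 1.} {\it Let $\gf$ be a compactly supported diffeomorphism which preserves
a volume form, and assume that $\lim \frac1n\log\Gamma_n(\gf)>0$. Then for every
sequence $b_n=o(n)$ there is an arc $\sigma\in\Sigma_1$ such that
\[
\length(\gf^n\sigma)\,\ge\, e^{b_n} \quad\text{for all large } n .
\]
In particular, $s_1(\gf)=\infty$.}

\medskip
Thus one saddle point makes $s_1$ infinite, even in an integrable system. For instance,
the value $1$ given for the pendulum in \cite[Section~1.2]{FLS} does not hold when all
$C^\infty$ arcs are admitted. Together with the Lefschetz formula, Theorem~1 gives a
dichotomy.

\medskip\noindent
{\bf Corollary 1.} {\it Let $\gf$ be a symplectomorphism of a closed symplectic manifold
$M$ which is homotopic to the identity, and assume that the fixed points of all its
iterates are non-degenerate. Then $s_1(\gf)=\infty$, or $\gf$ has exactly $\chi(M)$
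periodic points, all of them fixed.}

\medskip
Our main result says that Theorem~1 is sharp.

\medskip\noindent
{\bf Theorem 2.} {\it Let $N$ be a closed symplectic manifold of positive dimension.
Let $b_n$ be positive numbers with $b_n\to\infty$ and $b_n=o(n)$, and set
$a=\limsup \log b_n/\log n\in[0,1]$. Then $T^2\times N$ carries a symplectomorphism
$\gf$ such that
\[
\Gamma_n(\gf)\ge e^{b_n} \ \text{ for all large } n,
\qquad s_i(\gf)\le (i+1)\,a \ \text{ for all } i .
\]}

\noindent
So finite slow volume growth forces the differential to grow subexponentially, and it
is compatible with growth above any given subexponential sequence. Taking
$b_n=\log^2(n+1)$ we obtain the solution of the problem in \cite{FS}.

\medskip\noindent
{\bf Corollary 2.} {\it On $T^2\times N$, and in particular on $T^4$, there is a
symplectomorphism with $s(\gf)=0$ and $\gamma(\gf)=\infty$.}

\medskip
We next turn to Hamiltonian diffeomorphisms. Here $s=0$ is often impossible: a
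non-identical Hamiltonian diffeomorphism has $s_1\ge 1/2$ on standard tori \cite{P},
and $s_1\ge1$ on cotangent bundles if it is compactly supported
\cite[Theorem~1]{FS}. The phenomenon of Corollary~2 reappears at linear volume growth.

\medskip\noindent
{\bf Theorem 3.} {\it Let $M$ be any symplectic manifold of dimension at least $4$.
Let $b_n$ be positive numbers with $b_n\to\infty$ and $\log b_n=o(\log n)$. Then there
is a compactly supported function $H\colon M\to\RR$ whose time-$1$-map $\gf$ satisfies
$\Gamma_n(\gf)\ge e^{b_n}$ for all large $n$, and
\[
\vol(\gf^n\sigma)\,\le\, C_\sigma\, n
\quad\text{for all } n\ge1,\text{ all } i \text{ and all } \sigma\in\Sigma_i .
\]}

\noindent
For a compact rank one symmetric space $B$, let $\vartheta$ be the twist of $T^*B$
studied in \cite{FS}. It is shown there that $\vartheta^m$, $m\ne0$, minimizes the slow
volume growth in its symplectic isotopy class, the minimum being $1$. It has
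$\gamma=1$. Other minimizers behave very differently.

\medskip\noindent
{\bf Corollary 3.} {\it If $\dim B\ge2$ and $m\neq0$, the compactly supported symplectic
isotopy class of $\vartheta^m$ contains a map with $s=1$ and $\gamma=\infty$.}

\medskip
The study of growth sequences was proposed by D'Ambra and Gromov \cite{DG}.
Polterovich and Sodin \cite{PS} showed that a $C^2$-diffeomorphism of the interval
grows either exponentially or at most quadratically, and Borichev \cite{Bo} constructed
area preserving maps of the torus with arbitrarily slow unbounded growth.
We use three ideas from earlier work. The arcs in Theorem~1 are flat versions of the
oscillating curves by which Yomdin \cite{Y} showed that his $C^r$-estimate is sharp;
see also \cite{BLY}. The maps in Theorems~2 and~3 are built from conjugates of
rotations, in the spirit of Anosov and Katok \cite{AK}. Theorem~2 also uses Yoccoz's
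device of two alternating Liouville frequencies \cite{Yo}, see also \cite{Fa}.
The main new step is the volume estimate of Section~\ref{s:est}, which holds for all
smooth submanifolds at once.

Our results do not improve the lower bounds of \cite{FS,P} for arbitrary Hamiltonian
diffeomorphisms. In particular, we do not decide whether Polterovich's exponent $1/2$
on tori can be replaced by $1$.

\section{Outline of the proofs}

\noindent
If a volume preserving map has a positive Lyapunov exponent, it also has a negative one,
and hence a smooth stable arc. An exponentially small deviation from this arc becomes
visible after $n$ steps. A $C^\infty$ arc can make any subexponential number of such
deviations. This proves Theorem~1.

For Theorems~2 and~3 we must produce large derivatives without positive exponents.
We use a sequence of shrinking invariant islands. On each of them the map is conjugate
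to a rotation, and its iterates run a planar flow with saddle points forwards for a long
time and then backwards. When this flow has run for time $\Lambda$, the differential has
size at least $e^{\Lambda}$. A curve which crosses the separatrices only a bounded
number of times is stretched by a factor which is polynomial in $\Lambda$.

The difficulty is the one exhibited by Theorem~1: a smooth curve may follow the
separatrices and oscillate around them, and do so in every island. We prevent this by
bending. We first conjugate the model by a generic Hamiltonian diffeomorphism, after
which the separatrix hypersurfaces have contact of bounded order with every straight line.
We then shrink the model by a homothety. At the scale of a small island, a given
submanifold is almost flat, and so it cannot oscillate around the separatrices.

It remains to choose the rotations. In Theorem~3 the $j$-th island has period $2^j$.
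In Theorem~2 all islands share one translation of $T^2$. Its two frequencies are used
alternately, so that at every large time some island is active, while at suitable times
only one island is active and has run for a short time only.

Throughout, $c$ and $C$ denote positive constants which may change from line to line.

\section{Proof of Theorem 1}

\subsection{Results from Pesin theory}
After doubling a compact domain which contains the support of $\gf$, we can assume that
$M$ is closed. The number $\lim\frac1n\log\Gamma_n(\gf)$ is the largest Lyapunov
exponent of some ergodic invariant probability measure, \cite{S}. Let $\lambda>0$ be the
smallest positive exponent of this measure. Since $|\det D\gf^n|$ is bounded from above
and below, the exponents sum to zero, and so one of them is negative.
We fix a typical point $x$. It has the following two properties.

\smallskip\noindent
(P1) ({\it Stable manifold theorem}, \cite[Section~6]{R}.) There are a $C^\infty$
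embedded arc $y\colon[0,1]\to M$ with $y(0)=x$ and a number $\kappa>0$ such that
\[
d\bigl(\gf^k y(t),\gf^k x\bigr)\,\le\, C\,t\,e^{-\kappa k}\qquad (k\ge0).
\]

\noindent
(P2) ({\it Lyapunov charts}, \cite[Section~2 and Appendix]{LY}.) Endow
$\RR^u\times\RR^{cs}$ with the maximum of the two Euclidean norms. For each $\eps$ in a
sequence tending to $0$ there are numbers $\ell_k\ge1$ with
$e^{-\eps}\le\ell_{k+1}/\ell_k\le e^{\eps}$ and charts $\chi_k$, defined on
$\{|z|\le1/\ell_k\}\subset\RR^u\times\RR^{cs}$, such that $\chi_k(0)=\gf^kx$ and
\[
c\,d(\chi_kz,\chi_kz')\,\le\,|z-z'|\,\le\,\ell_k\, d(\chi_kz,\chi_kz') .
\]
In these charts, $\gf$ is the sum of an $\eps$-Lipschitz map and a linear map
$A_k^u\times A_k^{cs}$ with $\|(A_k^u)^{-1}\|\le e^{-\lambda+\eps}$ and
$\|A_k^{cs}\|\le e^{\eps}$.

\begin{lemma}\label{l:sens}
There is a sequence $\eps_n\to0$ with the following property. For all large $n$ and all
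$t\in[0,1/n]$ there is a point $y'$ such that
\[
d\bigl(y',y(t)\bigr)\le e^{-\lambda n/3}
\qquad\text{and}\qquad
d\bigl(\gf^ny',\gf^ny(t)\bigr)\ge e^{-\eps_nn}.
\]
\end{lemma}

\begin{proof}
Take $\eps<\kappa/2$ as in (P2) and so small that
$e^{\lambda-\eps}-\eps\ge e^{\lambda/2}>e^\eps+\eps$. It is enough to prove the
statement with $3\eps$ in place of $\eps_n$, for $n\ge n(\eps)$.

The image of $\chi_k$ contains the ball of radius $\ell_k^{-2}$ about $\gf^kx$.
By (P1), if $n$ is large and $t\le1/n$, the points $z_k=\chi_k^{-1}(\gf^ky(t))$ are
defined and satisfy $|z_k|\le1/(2\ell_k)$ for all $k\ge0$.
Let $v\in\RR^u$ be a unit vector, and write the orbit of $\chi_0(z_0+rv)$ in the charts as
$z_k+\Delta_k(r)$. Let $r>0$ be the first parameter for which
\[
\max_{0\le k\le n}\ell_k|\Delta_k(r)|=\tfrac12 .
\]
By (P2) and the choice of $\eps$, each $\Delta_k(r)$ lies in the cone
$\{|\Delta^u|\ge|\Delta^{cs}|\}$, and $|\Delta_{k+1}(r)|\ge e^{\lambda/2}|\Delta_k(r)|$
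for $k<n$. Hence $\ell_k|\Delta_k(r)|$ increases with $k$, and the maximum is attained
at $k=n$. It follows that $r\le e^{-\lambda n/2}$. The point $y'=\chi_0(z_0+rv)$
therefore satisfies the first inequality for large $n$, and
\[
d\bigl(\gf^ny',\gf^ny(t)\bigr)\,\ge\,\tfrac12\ell_n^{-2}
\,\ge\,\tfrac12\ell_0^{-2}e^{-2\eps n}\,\ge\, e^{-3\eps n}. \qedhere
\]
\end{proof}

\subsection{End of the proof}
We can assume that $b_n\ge0$. Choose coordinates near $x$ in which $y(t)=(t,0)$ for
small $t$. For large $n$ divide $[\frac1{n+1},\frac1n]$ into
$L_n=\lceil 2e^{\eps_nn+b_n}\rceil$ intervals of equal length $\delta_n$. Note that
$\delta_n=e^{-o(n)}$.

Let $J$ be one of these intervals, and apply Lemma~\ref{l:sens} to its midpoint.
We obtain a point $(t_J,v_J)$ with $|v_J|\le Ce^{-\lambda n/3}$, and $t_J$ is within
$Ce^{-\lambda n/3}<\delta_n/4$ of the midpoint. Fix a smooth function $\theta$ with support
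in $[-\frac14,\frac14]$ and $\theta(0)=1$, and set
\[
v(t)\,=\,v_J\,\theta\bigl((t-t_J)/\delta_n\bigr)\qquad (t\in J).
\]
On $[\frac1{n+1},\frac1n]$ the $r$-th derivative of $v$ is bounded by
$C_re^{-\lambda n/3}\delta_n^{-r}$, which tends to $0$ exponentially fast. Thus $v$
extends smoothly by $v(0)=0$, and its graph is an embedded arc $\sigma$.

Over $J$ this arc passes through $(t_J,v_J)$ and ends on the arc $y$. By
Lemma~\ref{l:sens} and (P1), the $\gf^n$-image of this piece has length at least
$e^{-\eps_nn}-2Ce^{-\kappa n}\ge\frac12e^{-\eps_nn}$. Summing over the $L_n$ intervals
we find $\length(\gf^n\sigma)\ge e^{b_n}$. \qed

\subsection{Proof of Corollary 1}
Assume that $s_1(\gf)<\infty$, and let $x$ be a fixed point of $\gf^n$. By Theorem~1,
all eigenvalues of $D\gf^n(x)$ lie on the unit circle, and by assumption none of them is
$1$. Hence $\det(\mathrm{id}-D\gf^n(x))>0$. By the Lefschetz formula, $\gf^n$ has exactly
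$\chi(M)$ fixed points for every $n\geq 1$. All periodic points are therefore fixed. \qed

\section{A volume estimate for small islands}\label{s:est}

\subsection{A planar flow}
For $w=(u,v)\in\RR^2$ set
\[
f_\pm(w)=|w|^2-1\pm2u,\qquad G=f_+f_-=(|w|^2-1)^2-4u^2 .
\]
The zero sets of $f_\pm$ are circles on which $df_\pm\neq0$, and they meet transversally
at $(0,\pm1)$. The function $G$ is proper and Morse. Its critical points are the saddles
$(0,\pm1)$ on the level $0$, a local maximum on the level $1$, and two minima on the
level $-8$. Let $X$ be its Hamiltonian vector field, $g^t$ the flow of $X$, and
$\Omega=\{G\le3\}$. At $w_0=(0,1)$ the eigenvalues of $DX$ are $\pm8$, so that
\begin{equation}\label{e:saddle}
\|Dg^t(w_0)\|\ge e^{8|t|}.
\end{equation}
We also fix $C_0\ge1$ such that $\|Dg^t\|\le e^{C_0|t|}$ on $\Omega$.

\begin{lemma}\label{l:planar}
For $w\in\Omega$ with $G(w)\ne0$, for $t\in\RR$ and $\xi\in\RR^2$,
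\[
|Dg^t(w)\xi|\,\le\, C(1+|t|)\left(|\xi|+\frac{|df_+(\xi)|}{|f_+(w)|}
+\frac{|df_-(\xi)|}{|f_-(w)|}\right).
\]
\end{lemma}

\begin{proof}
By continuity we can assume that $X(w)\ne0$. Let $Z=\nabla G/|\nabla G|^2$, and write
$\xi=\alpha X+eZ$. Then $e=dG(\xi)$ and $|\alpha|\le|\xi|/|X(w)|$. Since the flow
preserves $X$ and $G$,
\[
Dg^t(w)\xi\,=\,\bigl(\alpha+e\,b(t)\bigr)X(g^tw)+e\,Z(g^tw)
\]
for a function $b$ with $b(0)=0$. The linearized equation gives
$\dot b\,X=DX\cdot Z-DZ\cdot X$, whence $|\dot b|\le C|X|^{-2}$. If $m_-$ and $m_+$ are
the minimum and the maximum of $|X|$ on the orbit of $w$, we obtain
\begin{equation}\label{e:frame}
|Dg^t(w)\xi|\,\le\,\frac{m_+}{|X(w)|}|\xi|+C(1+|t|)\frac{m_+}{m_-^2}\,|e| .
\end{equation}

Assume first that $|G(w)|\ge\frac12$. The only critical points in this region are the
extrema. Near an extremum $p$, the function $|X|^2$ is comparable to the first integral
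$|G-G(p)|$. Outside small invariant neighbourhoods of the extrema, $|X|$ is bounded from
below. Hence $m_+\le Cm_-$. Since $|e|\le m_+|\xi|$, the right hand side of
\eqref{e:frame} is at most $C(1+|t|)|\xi|$.

Assume now that $0<|G(w)|\le\frac12$. In this region $|X|$ is bounded from below away
from the saddles. Near a saddle, $(f_+,f_-)$ are coordinates, so that
\[
|X|\ge c\max|f_\pm| \qquad\text{and}\qquad |\xi|\le C\bigl(|df_+(\xi)|+|df_-(\xi)|\bigr).
\]
This bounds the first term in \eqref{e:frame} as claimed. It also shows that
$m_-^2\ge c|G(w)|$. The second term is then bounded as claimed because
$e/G=df_+(\xi)/f_++df_-(\xi)/f_-$.
\end{proof}

\subsection{Bending the separatrices}
Let $d\ge2$, and let $V$ be $T^2\times\RR^{2d-4}$ or $\RR^{2d-2}$. We endow
$P=V\times\RR^2$ with its flat metric and its standard symplectic form $\omega$, write
its points as $(\zeta,w)$, and regard $f_\pm$ as functions on $P$. Fix a compact set
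$K=V_0\times\Omega\subset P$, and set $m=4d$.

\begin{lemma}\label{l:bend}
There is a compactly supported Hamiltonian diffeomorphism $h$ of $P$ such that the
functions $F_\pm=f_\pm\circ h$ satisfy
\[
\max_{0\le l\le m}\left|\frac{d^l}{dt^l}\Big|_{t=0}F_\pm(p+te)\right|\,\ge\, c
\]
for all $p\in h^{-1}(K)$ and all unit vectors $e$.
\end{lemma}

\begin{proof}
Let $K_r$ be the closed $r$-neighbourhood of $K$. Choose compactly supported functions
$H_1,\dots,H_L$ whose $(m+1)$-jets span the space of all $(m+1)$-jets at each point of
$K_2$. For $b\in\RR^L$ let $h_b$ be the time-$1$-map of $\sum b_jH_j$.
Let $f$ be $f_+$ or $f_-$. For $p\in K_2$ and $|e|=1$ let $J(b,p,e)\in\RR^{m+1}$ be the
$m$-jet at $t=0$ of $t\mapsto f(h_b(p+te))$.

If $J(0,p,e)=0$, then $f(p)=0$, and so the Hamiltonian vector field $X_f$ does not vanish
at $p$. Up to sign, $\partial_{b_j}J(0,p,e)$ is the $m$-jet of $t\mapsto (X_fH_j)(p+te)$.
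Every function near $p$ has the form $X_fH$, and its $m$-jet depends only on the
$(m+1)$-jet of $H$. Hence $\partial_bJ(0,p,e)$ is onto. By compactness, $\partial_bJ$ is
onto at all zeros of $J$ with $b$ small.

The zeros with $b$ small and $p$ in the interior of $K_2$ thus form a manifold of
dimension $L+(4d-1)-(m+1)<L$. Its projection to $\RR^L$ has measure zero. Choose $b$
outside this projection for both $f_+$ and $f_-$, and so small that
$h_b^{-1}(K)\subset K_1$. Then $h=h_b$ has the required property by compactness.
\end{proof}

\subsection{The estimate}
We fix $h$ as in Lemma~\ref{l:bend}. For $\Lambda\ge1$, we call a map $\Phi$
{\it $\Lambda$-fibred} if near $K$ it has the form
\[
\Phi(\zeta,w)\,=\,\bigl(\Xi(\zeta,w),\,g^{\Theta(\zeta,w)}(w)\bigr),
\]
where $|\Theta|$, $|d\Theta|$ and $\|D\Xi\|$ are at most $\Lambda$ on $K$. On $K$ we then
have
\begin{equation}\label{e:split}
D\Phi=B+E,\qquad \|B\|\le C\Lambda,\qquad
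E(\xi_\zeta,\xi_w)=\bigl(0,\,Dg^{\Theta}(w)\,\xi_w\bigr).
\end{equation}
Here $Dg^\Theta$ is the differential of $g^t$ at the frozen time $t=\Theta(\zeta,w)$.

\begin{lemma}\label{l:curve}
For every $A\ge1$ there are $\eta>0$ and $C$ with the following property. Let
$p\colon[0,1]\to P$ be a curve with $A^{-1}\le|\dot p|\le A$ and $|p^{(l)}|\le\eta$ for
$2\le l\le m+1$. Set $I=\{t\mid h(p(t))\in K\}$. Then for every $\Lambda$-fibred map,
\[
\int_I\bigl|E\,(Dh\,\dot p)\bigr|\,dt\,\le\, C\Lambda^2 .
\]
\end{lemma}

\begin{proof}
We can assume that $I$ is not empty. Let $F$ be one of the functions $F_\pm\circ p$.
Its derivatives of order at most $m+1$ are bounded by a constant depending on $A$. They
differ by $O(\eta)$ from the derivatives of $F_\pm$ along the tangent line of $p$.
By Lemma~\ref{l:bend}, if $\eta$ is small, then at each $t\in I$ some derivative of $F$
of order at most $m$ has modulus at least $c$.

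We can therefore cover $I$ by a bounded number of intervals, on each of which
$|F^{(l)}|\ge c/2$ for some $l\le m$. If $l=0$, then $F$ stays away from $0$ on this
interval. If $l\ge1$, the interval consists of at most $m$ pieces on which $F$ is
monotone, and the set where $|F|<\eps$ has measure at most $C\eps^{1/l}$ by the van der
Corput sublevel estimate. For $0<\eps\le\frac12$ we conclude that
\[
\int_{I\cap\{|F|\ge\eps\}}\frac{|F'|}{|F|}\,dt\,\le\, C\log\frac1\eps ,
\qquad
\bigl|I\cap\{|F|<\eps\}\bigr|\,\le\, C\eps^{1/m}.
\]

Take $\eps=e^{-mC_0\Lambda}$. Where one of $|F_\pm\circ p|$ is less than $\eps$, we
bound the integrand of the lemma by $Ce^{C_0\Lambda}$. This part contributes at most $C$.
On the rest of $I$ we use Lemma~\ref{l:planar}. This part contributes at most
$C(1+\Lambda)(1+\log\frac1\eps)\le C\Lambda^2$.
\end{proof}

Let now $M$ be a manifold, let $W\subset M$ be an open set identified with an open subset
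of $P$, and let $W_0\subset W$ be compact. For an integer $k\ge1$, a {\it $k$-zoom} is a
map $\pi\colon P\to P$ with $D\pi=k\cdot\mathrm{id}$ whose {\it island}
$U=\pi^{-1}h^{-1}(K)$ is contained in $W_0$. If $V=T^2\times\RR^{2d-4}$, such a map is a
covering of degree $k^2$.

\begin{proposition}\label{p:vol}
For every $\sigma\in\Sigma_i$ there are constants $k_\sigma$ and $C_\sigma$ with the
following property. Let $\pi$ be a $k$-zoom with $k\ge k_\sigma$ and with island $U$.
Let $\psi$ be a diffeomorphism of $M$ such that $\psi(U)=U$ and
$h\pi\psi=\Phi h\pi$ near $U$, where $\Phi$ is $\Lambda$-fibred. Then
\[
\vol\bigl(\psi(\sigma\cap U)\bigr)\,\le\, C_\sigma\Lambda^{i+1}.
\]
\end{proposition}

\begin{proof}
On $W_0$ we can use the flat metric. On $\sigma^{-1}(U)$ set
$\xi_l=Dh\,\partial_l\sigma$, where $Dh$ is evaluated at $\pi\sigma$. The factors $k$
coming from $D\pi$ cancel, and $Dh^{\pm1}$ is bounded. Hence the Jacobian of
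$\psi\circ\sigma$ is at most $C|D\Phi\,\xi_1\wedge\dots\wedge D\Phi\,\xi_i|$.

We expand this product by means of \eqref{e:split}. Terms with three or more factors $E$
vanish, since $E$ has rank $2$. Since $g^t$ preserves area,
$|E\xi\wedge E\xi'|\le|\xi||\xi'|$. The Jacobian is therefore at most
\[
C\Lambda^i+C\Lambda^{i-1}\sum_{l=1}^i|E\xi_l| .
\]

It remains to show that the integral of $|E\xi_l|$ over $\sigma^{-1}(U)$ is at most
$C\Lambda^2$. Divide a line of the cube in the direction $e_l$ into $k$ segments of
length $1/k$. If $k$ is large, $\sigma$ maps each segment which meets $\sigma^{-1}(U)$
into a fixed compact subset of $W$. If $x$ is the initial point of such a segment, the
curve $p(t)=\pi\sigma(x+te_l/k)$ satisfies
\[
\dot p=\partial_l\sigma,\qquad |p^{(r)}|\le Ck^{1-r}\quad(2\le r\le m+1).
\]
Since $\sigma$ is an embedding, Lemma~\ref{l:curve} applies once $k\ge k_\sigma$, and the
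segment contributes at most $C\Lambda^2/k$. We sum over the segments and apply Fubini's
theorem.
\end{proof}

For the next two sections we fix two cut-off functions. Let $\beta\colon\RR\to\RR$
satisfy $\beta'=1$ on $(-\infty,1]$ and $\beta=0$ on $[2,\infty)$. The function
$\widetilde G=\beta\circ G$ is supported in the interior of $\Omega$, and its flow is
$w\mapsto g^{t\beta'(G(w))}(w)$. Let $\chi_0\colon\RR\to[0,1]$ be equal to $1$ near $0$
and to $0$ on $[\frac12,\infty)$.

\section{Proof of Theorem 2}

\subsection{The model}
Let $2d=2+\dim N$. We take $V=T^2\times\RR^{2d-4}$ with coordinates $(x_1,x_2,z)$, where
$T^2=\RR^2/\ZZ^2$, and $K=T^2\times\{|z|\le1\}\times\Omega$. We write $R_\theta$ for the
translation by $\theta\in\RR^2$ in the factor $T^2$.

Fix $\nu\in\{1,2\}$. For a function $T$ on $\RR/\ZZ$ let $\Psi_T$ be the time-$1$-map of
\[
T(x_\nu)\,\chi_0(|z|^2)\,\widetilde G(w).
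\]
The functions $x_\nu$, $|z|^2$ and $G(w)$ Poisson commute. Hence
$\Psi_T\Psi_{T'}=\Psi_{T+T'}$, and $\Psi_T$ is given explicitly as follows. It fixes
$x_\nu$, shifts the other angle by $\pm\frac{dT}{dx}\chi_0\widetilde G$, rotates $z$ by the
angle $\pm2T\chi_0'\widetilde G$, and maps $w$ to $g^\Theta(w)$ with
$\Theta=T\chi_0\,\beta'(G)$.

For $T(x)=\tau\sin2\pi x$ with $\tau>0$ we set
\[
\Phi\,=\,\Psi_T^{-1}R_\theta\Psi_T\,=\,R_\theta\,\Psi_{T-T(\cdot+\theta_\nu)} .
\]
The function $T-T(\cdot+\theta_\nu)$ is a sinusoid of {\it amplitude}
$A=2\tau|\sin\pi\theta_\nu|$. From the explicit formula and \eqref{e:saddle} we read off
three properties.

\begin{itemize}
\item[(i)] $\Phi$ preserves $K$, equals $R_\theta$ outside $K$, and is $C(1+A)$-fibred.
\item[(ii)] $\|D\Phi\|\ge e^{8A}$ at some point with $z=0$ and $w=w_0$.
\item[(iii)] If $A\le1$, the $C^r$-distance from $\Phi$ to $R_\theta$ is at most $C_rA$.
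\end{itemize}

\subsection{The frequencies}
We choose powers of two $16\le q_0<q_1<\cdots$ inductively. For $j\ge1$ we abbreviate
\[
n_j^-=\frac{q_{j+1}}{4q_{j-1}},\qquad \lambda_j=\sup_{n\ge n_j^-}\frac{b_n}{n}.
\]
Since $b_n=o(n)$, we can take $q_{j+1}$ so large that
\begin{equation}\label{e:q}
q_{j+1}\ge q_j^{\,j+3}\qquad\text{and}\qquad\lambda_j\le q_j^{-j}\qquad(j\ge1).
\end{equation}
Define $\alpha=(\alpha_1,\alpha_2)$ by
\[
\alpha_1=\sum_{j\ge1\text{ odd}}\frac1{q_j},\qquad
\alpha_2=\sum_{j\ge2\text{ even}}\frac1{q_j}.
\]
Let $\nu(j)=1$ for odd $j$ and $\nu(j)=2$ for even $j$. Modulo $\ZZ^2$, the vector
$q_j\alpha$ equals a vector $\theta_j$ with $|\theta_j|\le4q_j/q_{j+1}$ whose $\nu(j)$-th
coordinate is
\[
\delta_j\,=\,q_j\Bigl(\frac1{q_{j+2}}+\frac1{q_{j+4}}+\cdots\Bigr)
\,\in\,\Bigl[\frac{q_j}{q_{j+2}},\frac{2q_j}{q_{j+2}}\Bigr].
\]
Let $\Psi_j$ be the map $\Psi_T$ for $\nu=\nu(j)$ and $T=\tau_j\sin2\pi x$, where
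$\tau_j=\lambda_j/\delta_j$. The map $\Phi_{j,n}=\Psi_j^{-1}R_{n\theta_j}\Psi_j$ has
amplitude
\begin{equation}\label{e:amp}
A_{j,n}\,=\,2\tau_j|\sin\pi n\delta_j|\,\le\,2\pi\lambda_jn .
\end{equation}

\subsection{The map}
Choose $\rho$ such that $K$ and the support of the Hamiltonian generating $h$ lie in
$T^2\times B(\rho)$, where $B(\rho)\subset\RR^{2d-2}$ is the open ball. If $q_1$ is large,
a compact part of a Darboux ball of $N$ contains disjoint closed balls $B_j$, $j\ge1$, of
radius $\rho/q_j$. Let $y_j$ be their centres, and set
\[
W_j=T^2\times B_j,\qquad \pi_j(x,y)=\bigl(q_jx,\;q_j(y-y_j)\bigr).
\]
Then $\pi_j$ is a $q_j$-zoom, $\pi_j^*\omega=q_j^2\omega$, and
$\pi_jR_\alpha=R_{\theta_j}\pi_j$. Lifting a Hamiltonian isotopy which ends at $\Psi_jh$,
we obtain a Hamiltonian diffeomorphism $\widehat\Psi_j$ of $T^2\times N$ which is
supported in the interior of $W_j$ and satisfies $\pi_j\widehat\Psi_j=\Psi_jh\pi_j$ on
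$W_j$. We define
\[
\gf\,=\,\widehat\Psi_j^{-1}R_\alpha\widehat\Psi_j\ \text{ on } W_j,\qquad
\gf\,=\,R_\alpha\ \text{ outside }\textstyle\bigcup_jW_j .
\]
Each $W_j$ is invariant, and
\begin{equation}\label{e:conj}
h\pi_j\gf^n\,=\,\Phi_{j,n}\,h\pi_j\quad\text{on }W_j .
\end{equation}

We check that $\gf$ is smooth. On $W_j$ the map $R_\alpha^{-1}\gf$ covers
$R_{\theta_j}^{-1}h^{-1}\Phi_{j,1}h$. By (iii) and \eqref{e:amp}, for large $j$ this last
map is within $C_r(\lambda_j+|\theta_j|)$ of the identity in $C^r$. The map
$R_\alpha^{-1}\gf$ is the identity near $\partial W_j$, and so it is the lift which is
close to the identity. By \eqref{e:q}, its $C^r$-distance to the identity on $W_j$ is at
most
\[
C_r\,q_j^{\,r}\,(\lambda_j+|\theta_j|)\,\le\, C_r\,q_j^{\,r-j}.
\]
These numbers are summable for every $r$. Hence $\gf$ is smooth. It is bijective and
preserves the symplectic form, and is thus a symplectomorphism.

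\subsection{Growth of the differential}
Every large $n$ lies in an interval $[n_j^-,n_{j+1}^-]$. For such $n$ we have
$n\delta_j\le\frac12$, whence
\[
A_{j,n}\,\ge\,4\tau_j\,n\delta_j\,=\,4\lambda_jn\,\ge\,4b_n .
\]
By (ii) and \eqref{e:conj}, $\Gamma_n(\gf)\ge c\,e^{32b_n}$. Since $b_n\to\infty$, this is
at least $e^{b_n}$ for large $n$.

\subsection{Growth of volumes}
We look at the times $n_j=q_{j+1}$.

\begin{lemma}\label{l:quiet}
$A_{l,n_j}\le1$ for all $l\ne j$. For every $\eps>0$ we have $A_{j,n_j}\le n_j^{a+\eps}$
if $j$ is large.
\end{lemma}

\begin{proof}
If $l>j$, then \eqref{e:q} and \eqref{e:amp} give $A_{l,n_j}\le2\pi q_l^{1-l}\le1$.

Let $l<j$. In the sum $n_j\delta_l=\sum_{r\ge1}q_{j+1}q_l/q_{l+2r}$, the terms with
$l+2r\le j+1$ are integers, and the others add up to at most $2q_{j+1}q_l/q_{j+2}$.
Moreover, $\tau_l\le1/\delta_l\le q_{l+2}/q_l\le q_{j+1}/q_l$. Therefore
\[
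A_{l,n_j}\,\le\,4\pi\, q_{j+1}^2/q_{j+2}\,\le\,1 .
\]

Finally, $A_{j,n_j}\le2\pi\lambda_jq_{j+1}=8\pi q_{j-1}\lambda_jn_j^-$, and
$q_{j-1}\le n_j^{1/j}$. It thus suffices to show that
$\lambda_jn_j^-\le(n_j^-)^{a'}$ for $a'=a+\eps/2$ and large $j$. If $a'\ge1$, this follows
from $\lambda_j\le1$. If $a'<1$, it follows from
$b_n/n\le n^{a'-1}\le(n_j^-)^{a'-1}$ for $n\ge n_j^-$.
\end{proof}

Let $U_j\subset W_j$ be the island of $\pi_j$. By (i), (iii), \eqref{e:conj} and
Lemma~\ref{l:quiet}, the differential of $\gf^{n_j}$ is bounded outside $U_j$ by a
constant independent of $j$. Given $\sigma\in\Sigma_i$, Proposition~\ref{p:vol} applies to
$U_j$ as soon as $q_j\ge k_\sigma$. We conclude that
\[
\vol(\gf^{n_j}\sigma)\,\le\, C+C(1+A_{j,n_j})^{i+1}\,\le\, C\,n_j^{(i+1)(a+\eps)}
\]
for large $j$. Hence $s_i(\gf)\le(i+1)a$. This proves Theorem~2.

For Corollary~2 take $b_n=\log^2(n+1)$. Then $a=0$ and $\gamma(\gf)=\infty$. Cubes outside
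$\bigcup W_j$ keep their volume, and so $s(\gf)=0$. \qed

\section{Proof of Theorem 3}

\subsection{The model}
Let $2d=\dim M$. We now take $V=\CC^{d-1}$ and $K=\{|\zeta|\le3\}\times\Omega$. Set
$I_1=\pi|\zeta|^2$ and $I_2=\pi|w|^2$. The flow of $I_1$ is the $1$-periodic rotation
$R_t$ of the coordinate $\zeta$.

We first cut off this rotation in such a way that the resulting shear has rank one.
Choose $r$ with $K\subset\{I_1+I_2<r\}$, and choose smooth functions with
\[
\begin{array}{ll}
\beta_1'=2\ \text{ on }[0,r], & \beta_1=0\ \text{ on }[2r,\infty),\\[2pt]
\beta_2'=-1\ \text{ on }[0,4r], & \beta_2=0\ \text{ on }[5r,\infty).
\end{array}
\]
The function $S=\beta_1(I_1+I_2)+\beta_2(I_1+2I_2)$ has compact support. Near $K$ it
equals $I_1$ up to a constant, and so its flow $\rho^t$ equals $R_t$ there. At each point,
at most one of $\beta_1''(I_1+I_2)$ and $\beta_2''(I_1+2I_2)$ is non-zero. Hence $D\rho^t$
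is the sum of a unitary map and a map of rank at most one and of norm at most $C|t|$. In
particular,
\begin{equation}\label{e:shear}
\text{$D\rho^t$ expands $i$-dimensional volumes by at most $C(1+|t|)$.}
\end{equation}

Fix $\zeta_0$ with $|\zeta_0|=2$, and set $\chi(\zeta)=\chi_0(|\zeta-\zeta_0|^2)$. For
$\tau\ge1$ let $\Psi_\tau$ be the time-$\tau$-map of $\chi(\zeta)\widetilde G(w)$. It is
supported in $K$. It maps $w$ to $g^{\tau\chi(\zeta)\beta'(G(w))}(w)$, and it maps $\zeta$
to the point $\zeta'$ obtained by rotating $\zeta$ about $\zeta_0$ by the angle
$\pm2\tau\chi_0'(|\zeta-\zeta_0|^2)\widetilde G(w)$.

The function $S_\tau=S\circ\Psi_\tau$ generates the flow
$\Phi_{\tau,t}=\Psi_\tau^{-1}\rho^t\Psi_\tau$. Near $K$ we have
$S_\tau=\pi|\zeta'|^2+\mathrm{const}$, and the $w$-component of $\Phi_{\tau,t}$ is
$g^\Theta(w)$ with
\[
\Theta\,=\,\tau\,\beta'(G(w))\,\bigl(\chi(\zeta)-\chi(R_t\zeta')\bigr).
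\]
The $\zeta$-component is obtained from $\zeta$ by three rotations, whose angles depend on
$w$ only through the first integral $G(w)$. This gives the following properties.

\begin{itemize}
\item[(i)] $\Phi_{\tau,t}$ preserves $K$ and equals $\rho^t$ outside $K$. Near $K$ it is
$1$-periodic in $t$, and it is $C\tau^2$-fibred.
\item[(ii)] If $t\in[\frac14,\frac12]$, then $\Theta=\tau$ near $(\zeta_0,w_0)$, and so
$\|D\Phi_{\tau,t}\|\ge e^{8\tau}$ at this point.
\item[(iii)] $\|S_\tau\|_{C^l}\le C_l\tau^l$ for all $l\ge0$.
\end{itemize}

\subsection{End of the proof}
All functions $S_\tau\circ h$ are supported in one ball $B(\rho)\subset\RR^{2d}$. Set
$k_j=k_0j^2$, where the integer $k_0$ is so large that a compact part of a Darboux ball of
$M$ contains disjoint closed balls $B_j$, $j\ge1$, of radius $\rho/k_j$. Let $p_j$ be
their centres. The map $\pi_j(p)=k_j(p-p_j)$ is a $k_j$-zoom, and we denote its island by
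$U_j$. Set
\[
\tau_j=\max\Bigl(1,\,\max_{n\le2^j}b_n\Bigr),\qquad
H\,=\,\sum_{j\ge1}2^{-j}\,k_j^{-2}\;S_{\tau_j}\circ h\circ\pi_j .
\]
By our assumption on $b_n$ we have $\tau_j=2^{o(j)}$. By (iii), the $j$-th term has
$C^l$-norm at most $C_l2^{-j}(k_j\tau_j)^l$, and so $H$ is smooth. Its time-$1$-map $\gf$
preserves each $B_j$, and
\[
h\pi_j\gf^n\,=\,\Phi_{\tau_j,\,2^{-j}n}\;h\pi_j\quad\text{on }B_j .
\]

Given $n$, choose $j$ with $2^{-j}n\in[\frac14,\frac12]$. By (ii),
$\Gamma_n(\gf)\ge c\,e^{8\tau_j}\ge c\,e^{8b_n}$, which is at least $e^{b_n}$ for large
$n$.

Let $\sigma\in\Sigma_i$. We split $\sigma$ into four parts and estimate the volumes of
their images under $\gf^n$.

\begin{itemize}
\item[1.] The part outside $\bigcup U_j$ contributes at most $Cn$, by (i) and
\eqref{e:shear}.
\item[2.] There are finitely many $j$ with $k_j<k_\sigma$. Near each of these islands,
$\gf$ is periodic. They contribute at most $C$.
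\item[3.] If $2^j\ge n^2$, then on $B_j$ the Hessian of $H$ is at most
$C2^{-j}\tau_j^2$. By Gronwall's inequality,
$\|D\gf^n\|\le\exp(C2^{-j/2}\tau_j^2)\le C$ on $B_j$. These islands together contribute
at most $C$.
\item[4.] Each remaining island contributes at most $C\tau_j^{2(i+1)}$ by (i) and
Proposition~\ref{p:vol}. Since $j\le2\log_2n$ and $\tau_j=2^{o(j)}$, the sum of these
contributions is $n^{o(1)}$.
\end{itemize}

\noindent
Altogether, $\vol(\gf^n\sigma)\le C_\sigma n$. \qed

\subsection{Proof of Corollary 3}
Apply Theorem~3 with $b_n=\log^2(n+1)$ to an open ball in $T^*B$ which is disjoint from the
support of $\vartheta$, and set $\psi=\vartheta^m\gf$. Then $\psi$ lies in the class of
$\vartheta^m$, and $\gamma(\psi)=\infty$. Since the supports are disjoint,
\[
\vol(\psi^n\sigma)\,\le\,\vol(\vartheta^{mn}\sigma)+C_\sigma n .
\]
By \cite[Proposition~5.3]{FS}, $s(\vartheta^m)=1$, and so $s(\psi)\le1$. By
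\cite[Theorem~3]{FS}, $s(\psi)\ge1$. \qed

\section{Remarks and questions}

\noindent
The proof of Proposition~\ref{p:vol} uses only $4d+1$ derivatives of $\sigma$. The volume
bounds in Theorems~2 and~3 therefore hold for all cubes of class $C^{4d+1}$.

The bound in Theorem~3 holds at all times. The one in Theorem~2 holds along the sequence
$n_j$, which is the same for all cubes. This is enough because $s_i$ is defined in
\cite{FS} by a lower limit. We do not know whether the stronger statement is true.

\begin{question}
Is there a symplectomorphism of a closed manifold with $\gamma=\infty$ such that
$\vol(\gf^n\sigma)\le n^{o(1)}$ as $n\to\infty$ for every cube $\sigma$?
\end{question}

Both constructions need one degree of freedom for the rotation and one for the planar
flow, and so they start in dimension $4$.

\begin{question}
Does $\gamma=\infty$ imply $s_1=\infty$ for area preserving diffeomorphisms of closed
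surfaces?
\end{question}

\end{document}
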